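\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\jb}{\mathbf{j}}
\newcommand{\lb}{\mathbf{l}}
\newcommand{\nb}{\mathbf{n}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Sharp growth rates and nonlinear instability]{Sharp Growth Rates and Nonlinear Instability of Shear Flows in the 3-Dimensional Euler Equations}
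\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the linear stability of sinusoidal shear flows on an arbitrary flat three-torus. The number of unstable eigenvalues equals a count of lattice points. When there are none, we determine the norm of the linearised evolution from $H^s$ to $L^2$ up to constant factors, for every $s\ge0$ and all times. For $s=0$ it grows like $t$, $t^{3/2}$ or $t^2$, so none of these flows is linearly stable in the energy norm. For smoother perturbations boundedness is decided by the position of the lattice and a sharp Diophantine condition. We also strengthen the parametric instability theorem of Dullin and Worthington to nonlinear instability of every nonconstant unidirectional shear flow. For analytic profiles this instability occurs even under isovortical perturbations that are small in $C^{1,\alpha}$, for any $\alpha<1$.
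\end{abstract}

\maketitle

\section{Introduction}

A steady ideal flow in three dimensions can be unstable without having an unstable eigenvalue. We examine this for the shear flows
\begin{equation}\label{eq:V}
V=\eb\,U(\pb\cdot\xb),\qquad \pb\in\Lat\setminus\{0\},\quad \eb\cdot\pb=0,\quad |\eb|=1,
\end{equation}
on a flat torus with lattice of wave vectors $\Lat$. The case $U=\sin$ is the Kolmogorov flow. Dullin and Worthington \cite{DW} found that on the cubic torus it has an unstable eigenvalue when $|\pb|>\sqrt3+3/2$, and that on suitable rectangular tori each class of Fourier modes is stable when $\eb$ has irrational slope. Their main result is that all Kolmogorov flows are \emph{parametrically} unstable: an arbitrarily small change of $\eb$ produces a linearly unstable flow. They suggest that this could extend to all shear flows, and they argue heuristically that the approximation properties of the slope should affect the growth.

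Here we show that the given flow is itself unstable, and we find the linear growth rate. A Kolmogorov flow has exactly
\begin{equation}\label{eq:N}
N=\#\{\ab\in\Lat:\ |\ab|<|\pb|,\ \ab\cdot\eb\neq0\}
\end{equation}
unstable eigenvalues (Theorem~\ref{thm:count}). On the cubic torus the optimal condition is therefore $|\pb|>1$. When $N=0$ we obtain matching upper and lower bounds for the linearised evolution from $H^s$ to $L^2$, for all $\Lat$, $\pb$, $\eb$ and $s\geq0$ (Theorem~\ref{thm:growth}). Every nonconstant flow \eqref{eq:V} is nonlinearly unstable in $L^2$ under perturbations that are small in $C^\infty$ (Theorem~\ref{thm:nonlinear}). Finally, for analytic $U$, small divisors cause nonlinear instability even among flows isovortical to $V$, in exactly the range of $s$ in which they cause linear growth for the Kolmogorov flow (Theorem~\ref{thm:iso}). Theorems~\ref{thm:growth} and~\ref{thm:iso} are the main new results.

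The other two theorems are closer to earlier work. In two dimensions the class decomposition is due to Li \cite{Li} and the upper bound on the number of eigenvalues to \cite{LLS}. Dullin and Marangell \cite{DM} proved equality using an Evans function. Our count is the three-dimensional counterpart of theirs, with a short proof by an indefinite inner product in the spirit of \cite{LZ}. Theorem~\ref{thm:nonlinear} uses the classical exact solutions that describe the lift-up effect \cite{EP,DiM,Yu}. For rational directions its first part is immediate from them, and we combine them with the approximation of directions used in \cite{DW}.

As for growth estimates, inviscid damping for the planar Kolmogorov flow was proved in \cite{WZZ}. The three-dimensional linearisation about Couette flow is treated in \cite{BGM}, and the viscous three-dimensional Kolmogorov flow in \cite{LWZ}. Growth caused by neutral embedded eigenvalues in two dimensions was found in \cite{LRWZ}. Yang, Wu and Zhai \cite{YWZ} proved the sharp $t^{1/2}$ law for the planar vorticity at the marginal wavenumber of the Kolmogorov flow. This corresponds to the case $s=k=1$, $\gamma=0$ of Proposition~\ref{prop:marginal}.

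To illustrate the results, take the example $V=\sin x\,(0,\varphi,1)$ of \cite{DW}, with $\Lat=\Z\times\kappa_y\Z\times\kappa_z\Z$ and $\kappa_y,\kappa_z>1$. For every $\varphi$ the linearised evolution has $L^2$ norm of order $t$, and the flow is nonlinearly unstable. All linearised solutions with $H^2$ data have bounded energy if and only if $\varphi\kappa_y/\kappa_z$ is badly approximable. All those with smooth data have bounded energy if and only if this number is neither rational nor Liouville.

\section{The Euler Equations and Shear Flows}

\subsection{Shear Flows}

Let $\Lat\subset\R^3$ be a lattice of rank three. We consider
\[
\partial_tu+u\cdot\nabla u+\nabla P=0,\qquad \nabla\cdot u=0
\]
for fields $u=\sum_{\jb\in\Lat\setminus\{0\}}u_\jb e^{i\jb\cdot\xb}$, with $\|u\|_{H^s}^2=\sum|\jb|^{2s}|u_\jb|^2$. An unmarked norm is the $L^2$ norm for normalised measure, or the corresponding operator norm. The profile $U$ in \eqref{eq:V} is smooth, $2\pi$-periodic and nonconstant, and by Galilean invariance we take it to have mean zero. After a dilation we may assume $|\pb|=1$. We write $x=\pb\cdot\xb$.

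For $\ab\in\Lat'=\Lat\setminus\R\pb$ define
\begin{equation}\label{eq:param}
k=|\pb\times\ab|,\qquad \nb=\frac{\pb\times\ab}{k},\qquad \lb=\nb\times\pb,\qquad
\sigma=\ab\cdot\eb,\qquad \gamma=\nb\cdot\eb .
\end{equation}
These depend only on the \emph{class} $\ab+\Z\pb$. The frame $\pb,\lb,\nb$ is orthonormal, and
\[
\ab=\beta\pb+k\lb,\qquad \eb=(\sigma/k)\,\lb+\gamma\nb,
\]
where we choose the representative with $|\beta|\le1/2$. Only finitely many classes have $k$ below a given bound, so $k$ is bounded away from zero. The vectors $k\lb$ are the nonzero points of a plane lattice. By Minkowski's theorem, for each $K\ge1$ there is $\ab\in\Lat'$ with
\begin{equation}\label{eq:mink}
k\lesssim K,\qquad |\sigma|\le 1/K .
\end{equation}
Constants in $\lesssim$ and $\asymp$ may depend on $\Lat$, $V$ and $s$, but not on the class or on time.

\subsection{Linearisation and Class Decomposition}

Until Section~\ref{sec:nonlinear} let $U=\sin$. The linearised equation $\partial_tu=Lu$ is
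\[
\partial_tu+U\,\eb\cdot\nabla u+U'(u\cdot\pb)\,\eb+\nabla P=0 .
\]
It preserves the classes, which are orthogonal in every $H^s$. Modes on the line $\R\pb$ are stationary. In any other class write
\[
u\cdot\pb=v(x)e^{i\ab\cdot\xb},\qquad u\cdot\nb=w(x)e^{i\ab\cdot\xb}.
\]
The remaining component is fixed by incompressibility. We identify periodic functions with their Fourier coefficients, so that $e^{inx}$ is the unit vector $\delta_n\in\ell^2(\Z)$. Put
\[
\alpha_n=|\ab+n\pb|=\sqrt{k^2+(n+\beta)^2},\qquad \Lambda=\diag(\alpha_n),\qquad \rho=\diag(\rho_n)=1-\Lambda^{-2}.
\]
Let $S$ be multiplication by $\sin x$, and let $A=S\rho$ and $q=\Lambda^2v$. Eliminating the pressure gives the equations of Rayleigh and Squire,
\begin{equation}\label{eq:class}
\dot q=-i\sigma Aq,\qquad \dot w=-i\sigma Sw-\gamma\cos x\,\Lambda^{-2}q .
\end{equation}
This is the triangular system of \cite[Section 3]{DW} in different variables. The norms are
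\begin{equation}\label{eq:norm}
\|u\|_{H^s}^2=k^{-2}\|\Lambda^{s-1}q\|^2+\|\Lambda^sw\|^2 .
\end{equation}
A chord of the unit sphere that misses the centre is shorter than $2$. Hence $\rho_n$ vanishes for at most two indices, and if there are two they are adjacent.

\subsection{A Three-Term Recurrence}

Where $\rho_n\neq0$, the substitution $f_n=i^{-n}\phi_n$ turns $\rho Sf=cf$ into
\begin{equation}\label{eq:rec}
\phi_{n+1}+\phi_{n-1}=(2c+\epsilon_n)\phi_n,\qquad \epsilon_n=2c(\rho_n^{-1}-1).
\end{equation}
Suppose $c=\cos\vartheta$ with $0<\vartheta<\pi$. Define the amplitude $B_n=|b^+|+|b^-|$, where the free wave $b^+e^{ij\vartheta}+b^-e^{-ij\vartheta}$ agrees with $\phi_j$ at $j=n,n+1$. The free waves for $n$ and $n-1$ differ by $\epsilon_n\phi_n\sin((j-n)\vartheta)/\sin\vartheta$. Therefore
\begin{equation}\label{eq:amp}
\max(B_n,B_{n-1})\le\Big(1+\frac{|\epsilon_n|}{\sin\vartheta}\Big)\min(B_n,B_{n-1}).
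\end{equation}

\section{Hyperbolic Shear Flows}

We first exclude neutral eigenvalues, apart from those in $\ker\rho$.

\begin{lemma}\label{lem:noreal}
If $f\in\ell^2$ vanishes wherever $\rho$ does, and $\rho Sf=cf$ with $c\in\R$, then $f=0$.
\end{lemma}

\begin{proof}
Let $|c|<1$. Since $\epsilon_n=O(n^{-2})$ and $B_n\to0$, inequality \eqref{eq:amp} shows that $f$ has finite support. If $f\neq0$, the equation forces $\rho$ to vanish just above the largest and just below the smallest index of the support. These two zeros are not adjacent, which is impossible.

Let $|c|\ge1$. Then $q=Sf/c$ satisfies $\rho q=f$ and $Aq=cq$. Put $\psi=e^{i\beta x}\Lambda^{-2}q\in H^2_{\rm loc}$ and $\zeta=\psi/(U-c)$. Where $U\ne c$,
\[
U\zeta=e^{i\beta x}q,\qquad \big((U-c)^2\zeta'\big)'=k^2(U-c)^2\zeta .
\]
Multiply the second equation by $\bar\zeta$ and integrate over a period. If $|c|>1$ the boundary terms cancel. If $|c|=1$, start the period at a point $x_0$ with $U(x_0)=c$. The first equation shows that $\zeta$ is square integrable near $x_0$, so $\psi(x_0)=\psi'(x_0)=0$. At distance $d$ from either endpoint we then have $\psi=o(d^{3/2})$ and $\psi'=o(d^{1/2})$, and the boundary term $((U-c)\psi'-U'\psi)\bar\zeta$ tends to zero. In both cases $\int(U-c)^2(|\zeta'|^2+k^2|\zeta|^2)=0$.
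\end{proof}

\begin{theorem}[Number of Unstable Eigenvalues]\label{thm:count}
Counted with algebraic multiplicity, $L$ has exactly $N$ eigenvalues with positive real part, where $N$ is given by \eqref{eq:N}. A class with $\sigma\ne0$ contributes one for each of its points in the open ball of radius $|\pb|$. The eigenfunctions are smooth.
\end{theorem}

\begin{proof}
A class with $\sigma=0$ is nilpotent and contributes nothing. Let $\sigma\neq0$. The system \eqref{eq:class} is triangular and $S$ is self-adjoint, so we must count the eigenvalues of $A$ in the open upper or lower half-plane. For nonreal $c$, root vectors of $A$ in $H^{-1}$ are smooth, because $A-c=(S-c)-S\Lambda^{-2}$. We may thus work in $\ell^2$. Since $A$ vanishes on $\ker\rho$, we may also pass to $\ell^2/\ker\rho$.

On this quotient $\langle\rho q,q\rangle$ is a Pontryagin inner product with $\kappa=\#\{n:\alpha_n<1\}$ negative squares. The operator induced by $A$ is bounded and self-adjoint for it, and has no real eigenvalue by Lemma~\ref{lem:noreal} applied to $f=\rho q$. Pontryagin's theorem \cite{Po} states that a self-adjoint operator in such a space has a $\kappa$-dimensional nonpositive invariant subspace on which its spectrum lies in the closed upper half-plane. So there are at least $\kappa$ eigenvalues in the open upper half-plane. The inner product vanishes on the span of their root vectors, so there are at most $\kappa$. The same applies to $-A$. Summing over the classes gives $N$.
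\end{proof}

The matrix $-iA$ is real, and conjugation by $\diag((-1)^n)$ changes its sign. A class with one interior point therefore has a real pair of eigenvalues, and a class with two has two real pairs or a complex quadruplet. This is the pattern conjectured in \cite[Section 6.1]{DW} and proved in the plane in \cite{DM}.

For $\Lat=\Z^3$, before rescaling, the coordinate vectors show that $N>0$ exactly when $|\pb|>1$. On other tori the direction $\eb$ matters. For example, $N=0$ when $\Lat=\Z^2\times2\Z$, $\pb=(1,1,0)$ and $\eb=(0,0,1)$.

\section{Spectrally Stable Shear Flows}

In this section $N=0$, $s\ge0$ and $t\ge1$. We express
\[
\G_s(t)=\|e^{tL}\|_{H^s\to L^2}
\]
in terms of the two functions
\begin{equation}\label{eq:Phi}
\Phi_s(\ab,t)=\frac{t}{k+|\sigma|t}\max\big\{k^{1-s},(k+|\sigma|t)^{1-s}\big\},\qquad
M_s(t)=\Big(\sum_{1\le n\le t}n^{2-2s}\Big)^{1/2}.
\end{equation}
For large $t$, $M_s(t)$ is of order $t^{3/2-s}$, $\sqrt{\log t}$ or $1$ according as $s<3/2$, $s=3/2$ or $s>3/2$.

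Until Section~\ref{sec:total} we consider a class with $\sigma\neq0$, so that $0\le\rho_n<1$. By complex conjugation we may take $\sigma>0$. With $\tau=\sigma t$, the solution of \eqref{eq:class} with data $(q^0,w^0)$ is
\begin{equation}\label{eq:sol}
q=E(\tau)q^0,\qquad w=e^{-i\tau S}\Big(w^0-\frac\gamma\sigma Z(\tau)q^0\Big),
\end{equation}
where
\[
E(\tau)=e^{-i\tau A},\qquad Z(\tau)=\int_0^\tau e^{irS}\cos x\,\Lambda^{-2}E(r)\,dr .
\]
We regard $q$ as a function of $\tau$. As $A$ is tridiagonal with $\|A\|\le1$,
\begin{equation}\label{eq:speed}
|E_{mn}(\tau)|\le\sum_{j\ge|m-n|}\frac{\tau^j}{j!}\le e^{3\tau-|m-n|}.
\end{equation}

\subsection{Uniform Bounds for the Class Dynamics}

The small divisor $\sigma$ appears explicitly in \eqref{eq:sol}. The difficulty is to bound $Z(\tau)$ for all times with the correct dependence on $k$, despite the critical points of the profile. The following lemma is the key step.

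\begin{lemma}\label{lem:density}
There is an absolute constant $C$ such that, for all $q^0\in\ell^2$ and $n\in\Z$,
\[
\rho_nq_n(\tau)=\int_0^\pi e^{-i\tau\cos\vartheta}h_n(\vartheta)\,d\vartheta
\quad\text{with}\quad \|h_n\|_{L^2(0,\pi)}\le C\|q^0\| .
\]
\end{lemma}

\begin{proof}
The operator $\mathcal J=\rho^{1/2}S\rho^{1/2}$ is self-adjoint, $\|\mathcal J\|\le1$, and
\[
\rho_nq_n(\tau)=\langle e^{-i\tau\mathcal J}\rho^{1/2}q^0,\rho^{1/2}\delta_n\rangle .
\]
By the spectral theorem it suffices to show that the spectral measure $\mu_n$ of $\rho^{1/2}\delta_n$ satisfies $d\mu_n\le C\,d\vartheta$, where $c=\cos\vartheta$.

This bound survives weak limits of measures. We may therefore replace $\rho_n$ by $\max(\rho_n,1/l)$ for $|n|\le l$ and by $1$ for $|n|>l$, provided that $C$ does not depend on $l$. The new sequence is positive, it still satisfies $1-\rho_n\le(n+\beta)^{-2}$, and its sublevel sets are still intervals.

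Now \eqref{eq:rec} is a scattering problem with a real, finitely supported potential (see \cite[Chapter 10]{Te}). Let $\phi^\pm$ be its two solutions consisting of an incident wave of modulus one, a reflected wave and a transmitted wave. By constancy of the Wronskian, the squared moduli of the reflection and transmission coefficients add up to one. We recall why
\begin{equation}\label{eq:stone}
d\mu_n=\frac1{2\pi}\big(|\phi_n^+|^2+|\phi_n^-|^2\big)\,d\vartheta .
\end{equation}
For $z=(\eta+\eta^{-1})/2$ with $|\eta|<1$, let $f^\pm$ solve \eqref{eq:rec} with $c=z$ and $f^\pm_j=\eta^{\pm j}$ for $\pm j>l$. Then
\[
\int\frac{d\mu_n(c)}{c-z}=\langle(S-z\rho^{-1})^{-1}\delta_n,\delta_n\rangle
=\frac{2f_n^+f_n^-}{f_n^-f_{n+1}^+-f_{n+1}^-f_n^+}.
\]
This extends continuously to $\eta=e^{-i\vartheta}$, where it equals $iTf_n^+f_n^-/\sin\vartheta$. Here $T$ is the transmission coefficient, and $\phi^\pm=Tf^\pm$. Its imaginary part is $(|\phi_n^+|^2+|\phi_n^-|^2)/(2\sin\vartheta)$. There are no atoms at $c=\pm1$, since an $\ell^2$ solution would vanish for $n>l$ and hence everywhere. Stieltjes inversion gives \eqref{eq:stone}.

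It remains to bound $\phi=\phi^\pm$. Outside the interval $I=\{n:\rho_n\le|c|\}$ we have $1-\rho_n<1-|c|\le\sin^2\vartheta$ and $|\epsilon_n|\le2(1-\rho_n)$. Thus
\[
\sum_{n\notin I}|\epsilon_n|\le2\sum_n\min\{(n+\beta)^{-2},\sin^2\vartheta\}\le C\sin\vartheta .
\]
The amplitudes $B_n$ are at most $2$ for large $|n|$. Applying \eqref{eq:amp} inwards from both ends bounds $|\phi_n|$ by an absolute constant outside $I$. For $n\in I$,
\[
|\phi_{n+1}|+|\phi_{n-1}|\ge 2|c|\rho_n^{-1}|\phi_n|\ge2|\phi_n| .
\]
So $|\phi_n|$ is convex there, and is bounded by its values at the two sites adjacent to $I$.
\end{proof}

Let $\Pi$ be the projection onto the modes with $\rho_n>0$. Put $E_1=\Pi E$, and define $Z_1$ like $Z$ with $E_1$ in place of $E$. Unless the class meets the unit sphere, $E_1=E$ and $Z_1=Z$.

\begin{proposition}[Upper Bound]\label{prop:upper}
For all $\tau\ge0$ we have $\|Z_1(\tau)\|\lesssim 1/k$. Moreover
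\[
\|\Lambda^{-1}E_1(\tau)\Lambda^{1-s}\|\lesssim t^{(1-s)_+},\qquad
\frac k\sigma\|Z_1(\tau)\Lambda^{1-s}\|\lesssim\Phi_s(\ab,t).
\]
\end{proposition}

\begin{proof}
Since $\Lat$ is discrete, the positive $\rho_n$ are bounded below uniformly over the classes. By Lemma~\ref{lem:density},
\[
Z_1(\tau)q^0=\sum_{\rho_n>0}\frac{e^{inx}}{\rho_n\alpha_n^2}\int_0^\pi
\frac{\cos x\,\big(e^{i\tau(\sin x-\cos\vartheta)}-1\big)}{i(\sin x-\cos\vartheta)}\,h_n(\vartheta)\,d\vartheta .
\]
With $\xi=\pi/2-x$ we have
\[
\frac{\cos x}{\cos\vartheta-\sin x}=\frac12\cot\frac{\xi-\vartheta}2+\frac12\cot\frac{\xi+\vartheta}2 .
\]
Each integral is thus built from periodic Hilbert transforms and unimodular multipliers, and has norm at most $C\|h_n\|$. As $\sum\alpha_n^{-2}\lesssim1/k$, we get $\|Z_1\|\lesssim1/k$.

Conservation of $\|\rho^{1/2}q\|$ gives $\|E_1\|\lesssim1$, and so also $\|Z_1\|\lesssim\tau/k^2$. Hence
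\begin{equation}\label{eq:Z1}
\|Z_1(\tau)\|\lesssim\frac{\tau}{k(k+\tau)} .
\end{equation}
Both claims follow for $s\ge1$.

By interpolation only $s=0$ remains. On the range of $\Pi$, $E_1$ is a uniformly bounded group with generator $-i\Pi A$, and it vanishes on $\ker\Pi$. Since $|\alpha_{n+1}-\alpha_n|\le1$, we have $\|[\Lambda,\Pi A]\|\le1$, and so $\|[\Lambda,E_1(r)]\|\lesssim r$. This gives $\|\Lambda^{-1}E_1\Lambda\|\lesssim1+\tau/k\lesssim t$.

For $Z_1$ we need $\|Z_1\Lambda\|\lesssim\tau/k$. On the columns with $\alpha_n\le5\tau$ this follows from \eqref{eq:Z1}. On the other columns it suffices to bound $\Lambda^{-2}E_1(r)\Lambda$ by $C/k$ for $0\le r\le\tau$. For the rows with $\alpha_m>\tau$, the commutator estimate gives the bound $C/k+Cr/(k\tau)$. For the rows with $\alpha_m\le\tau$ we have $|m-n|\ge4\tau$ and $\alpha_n\le2|m-n|$. By \eqref{eq:speed} these entries are at most $2k^{-2}|m-n|e^{-|m-n|/4}$, and Schur's test completes the proof.
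\end{proof}

\subsection{Classes with Large Wavenumber}

The bound just proved is attained by wave packets away from the critical points. For $s<1$ we tilt them against the shear, as in the Orr mechanism.

\begin{proposition}[Lower Bound]\label{prop:lower}
There is $k_0>1$ such that on each class with $k\ge k_0$ the norm of $e^{tL}$ from $H^s$ to $L^2$ is $\gtrsim|\gamma|\Phi_s(\ab,t)$.
\end{proposition}

\begin{proof}
Fix a smooth $\chi$ supported in $|x|\le\pi/3$ with $\|\chi\|=1$. For $b$ supported in this interval,
\begin{equation}\label{eq:osc}
\|\Lambda^{-2}(be^{ir\sin x})\|\lesssim(k+|r|)^{-2}\|b\|_{C^2}.
\end{equation}
This is clear for $|r|\le k$, and otherwise follows by duality and two integrations by parts. For $b=\chi/(k^2+r^2\cos^2x)$, differentiation gives $\Lambda^2(be^{ir\sin x})=(\chi+\tilde b)e^{ir\sin x}$ with $\|\tilde b\|_{C^2}\lesssim(k+|r|)^{-1}$. Therefore, in $L^2$,
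\begin{equation}\label{eq:wkb}
\Lambda^{-2}(\chi e^{ir\sin x})=\frac{\chi e^{ir\sin x}}{k^2+r^2\cos^2x}+O\big((k+|r|)^{-3}\big).
\end{equation}

Take $w^0=0$ and $q^0=\chi e^{iR\sin x}$, with $R=0$ or $R=\tau$. Duhamel's formula for $A=S-S\Lambda^{-2}$ gives
\[
Z(\tau)q^0=\int_0^\tau e^{irS}\big[\cos x+iZ(\tau-r)S\big]\Lambda^{-2}\big(\chi e^{i(R-r)\sin x}\big)\,dr .
\]
Set $Y=\int_0^\tau(k+|R-r|)^{-2}dr=\tau/(k(k+\tau))$. By \eqref{eq:osc}, \eqref{eq:wkb} and $\|Z\|\lesssim1/k$,
\[
Z(\tau)q^0=q^0\int_0^\tau\frac{\cos x\,dr}{k^2+(R-r)^2\cos^2x}+O(Y/k).
\]
The integral is at least $Y/2$ on the support of $\chi$. Hence $\|Z(\tau)q^0\|\ge Y/4$ for large $k$.

Also $\|\Lambda^{s-1}q^0\|\lesssim(k+R)^{s-1}$, by \eqref{eq:osc}, differentiation and interpolation. By \eqref{eq:norm} and \eqref{eq:sol} the amplification is $\gtrsim|\gamma|\,t(k+\tau)^{-1}(k+R)^{1-s}$. The better of the two values of $R$ gives the claim.
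\end{proof}

\subsection{Marginal Classes}

Finitely many classes meet the unit sphere. In them a neutral mode is driven by the other modes, and in turn drives $w$.

\begin{proposition}[Marginal Classes]\label{prop:marginal}
On a class with $\sigma\neq0$ that meets the unit sphere, the norm of $e^{tL}$ from $H^s$ to $L^2$ is $\asymp(1+|\gamma|t^{1/2})M_s(t)$.
\end{proposition}

\begin{proof}
Here $\tau\asymp t$, and we may assume that $\tau$ is large. The representative $\ab$ is a shortest vector of its class, so $\rho_0=0$. We have $q_0(r)=\sum_n g_n(r)q_n^0$, where the row $g_n=E_{0n}$ solves
\[
\dot g_n=\tfrac12\rho_n(g_{n-1}-g_{n+1}),\qquad g(0)=\delta_0 .
\]
Thus $g_0\equiv1$, and the half-lines $n>0$ and $n<0$ decouple. If one of them contains a second zero of $\rho$, then $g$ vanishes on it. The substitution $g_n\mapsto(-1)^ng_{-n}$ exchanges the half-lines, so it is enough to study $n>0$ when it contains no zero.

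Let $b_n$ be the solution with $\rho_n$ replaced by $1$ for $n>0$, given in Appendix~\ref{app}. The difference $d=g-b$ satisfies $d_0=0$ and
\[
\dot d_n=\tfrac12\rho_n(d_{n-1}-d_{n+1})-\alpha_n^{-2}\dot b_n .
\]
The homogeneous equation conserves $\sum d_n^2/\rho_n$. By \eqref{eq:bfacts} the forcing has norm $O(\min(1,r^{-4/3}))$, which is integrable. So $\|d(r)\|\lesssim1$.

We estimate $\|\Lambda^{1-s}g(r)\|$ for large $r$ using \eqref{eq:bfacts}. The part of $b$ with $n\le r/2$ contributes $O(M_s(r))$, and the part with $r/2<n\le4r$ contributes $O(r^{3/2-s})$. The part of $d$ with $n\le4r$ contributes $O(r^{(1-s)_+})$. The part of $g$ with $n>4r$ contributes $O(1)$ by \eqref{eq:speed}. All of these are $O(M_s(r))$, so
\begin{equation}\label{eq:q0}
|q_0(r)|\lesssim M_s(1+r)\,\|u(0)\|_{H^s}.
\end{equation}
The same bound holds at a second zero of $\rho$.

Each zero $m$ contributes to $(Z-Z_1)q^0$ the term $e^{imx}\cos x\int_0^\tau e^{ir\sin x}q_m(r)\,dr$. By Plancherel's theorem,
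\begin{equation}\label{eq:planch}
\Big\|\cos x\int_0^\tau e^{ir\sin x}F(r)\,dr\Big\|^2
=\frac1\pi\int_{-1}^1\sqrt{1-c^2}\,\Big|\int_0^\tau e^{irc}F(r)\,dr\Big|^2dc\le2\int_0^\tau|F|^2 .
\end{equation}
For this fixed class the terms estimated in Proposition~\ref{prop:upper} are $O(t^{(1-s)_+})=O(M_s(t))$. The upper bound follows.

For $F=1$ the left side of \eqref{eq:planch} is asymptotic to $2\tau$. If $s>3/2$, the datum $q^0=\delta_0$, $w^0=0$, for which $q$ is constant, therefore gives the lower bound.

If $s\le3/2$, fix a small $\varepsilon>0$. Take $w^0=0$, and $q^0_n=n^{2-2s}$ for $1\le n\le\varepsilon\tau$, with all other entries zero. A second neutral mode, if present, then remains zero. With $\Sigma=\sum q_n^0=M_s(\varepsilon\tau)^2$ we have $\|u(0)\|_{H^s}\asymp\Sigma^{1/2}$, and $\|q^0\|=o(\Sigma)$ as $\tau\to\infty$. By \eqref{eq:bfacts} and $\|d\|\lesssim1$,
\[
q_0(r)=(1+o(1))\Sigma\qquad\text{uniformly for }2\varepsilon\tau\le r\le\tau .
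\]
For $r\le2\varepsilon\tau$, \eqref{eq:q0} gives $|q_0(r)|\le C\Sigma$ with $C$ independent of $\varepsilon$. Apply \eqref{eq:planch} to $F=q_0-\Sigma$ and use $\|Z_1q^0\|=o(\Sigma)$. For small fixed $\varepsilon$ and large $\tau$ this yields $\|Z(\tau)q^0\|\ge\tau^{1/2}\Sigma$. Hence $\|u(t)\|\gtrsim(1+|\gamma|t^{1/2})\Sigma$. Since $\Sigma^{1/2}\asymp M_s(t)$, the lower bound follows.
\end{proof}

\subsection{The Growth Rate of the Linearised Flow}\label{sec:total}

\begin{theorem}[Sharp Growth Rate]\label{thm:growth}
Let $V$ be a Kolmogorov flow with no unstable eigenvalue on any flat three-torus, scaled so that $|\pb|=1$. For every $s\ge0$ and all $t\ge1$, in the notation \eqref{eq:param} and \eqref{eq:Phi},
\[
\|e^{tL}\|_{H^s\to L^2}\ \asymp\ \sup_{\ab\in\Lat'}\Phi_s(\ab,t)\ +\sum_{\substack{\ab\in\Lat'\\ |\ab|=1,\ \sigma\neq0}}\big(1+|\gamma|t^{1/2}\big)M_s(t).
\]
\end{theorem}

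\begin{proof}
The norm is the supremum of the norms on the classes. Any fixed $\ab$ has $\Phi_s(\ab,t)\gtrsim t^{(1-s)_+}\ge1$. If $\sigma=0$, then $|\gamma|=1$, $q$ is constant and $w=w^0-\gamma t\cos x\,\Lambda^{-2}q^0$. Such a class has norm $\asymp tk^{-s}=\Phi_s(\ab,t)$, with the lower bound given by $q^0=\delta_0$. The upper bound of the theorem now follows from Propositions~\ref{prop:upper} and~\ref{prop:marginal}.

For the lower bound, Proposition~\ref{prop:marginal} accounts for the finite sum. We also have $\G_s(t)\gtrsim\Phi_s(\ab,t)$ if $\sigma=0$, and by Proposition~\ref{prop:lower} if $k\ge k_0$ and $|\gamma|\ge1/2$. Classes of the latter kind exist, so $\G_s(t)\gtrsim t^{(1-s)_+}$. In all remaining classes $|\sigma|$ is bounded below, and hence $\Phi_s(\ab,t)\lesssim t^{(1-s)_+}$.
\end{proof}

\begin{corollary}[Linear Stability]\label{cor:linear}
Let $V$ be any Kolmogorov flow, with $|\pb|=1$.
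\begin{enumerate}
\item Suppose $N=0$. Then $\G_0(t)\asymp t$ if no lattice point of length one has $\sigma\neq0$. It is $\asymp t^{3/2}$ if there are such points and all lie in the plane of $\pb$ and $\eb$, and $\asymp t^2$ otherwise.
\item For $0\le s<2$ we always have $\G_s(t)\gtrsim t^{1-s/2}$.
\item $\G_s$ is bounded if and only if $N=0$, all lattice points of length one lie in the plane of $\pb$ and $\eb$, and
\begin{equation}\label{eq:dio}
\inf_{\ab\in\Lat'}|\pb\times\ab|^{s-1}|\ab\cdot\eb|>0 .
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), note that $\Phi_0=t$, and that $\gamma=0$ means that $\ab$ lies in the plane of $\pb$ and $\eb$. If $N>0$ the growth is exponential, so in (2) and (3) we may assume $N=0$. For (2) use \eqref{eq:mink} with $K=t^{1/2}$. In (3), each side implies $s\ge2$, by (2) and \eqref{eq:mink} respectively. For such $s$ the function $M_s$ is bounded and $\sup_t\Phi_s(\ab,t)=k^{1-s}/|\sigma|$.
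\end{proof}

By the Banach--Steinhaus theorem, all smooth data have bounded energy exactly when $\G_s$ is bounded for some $s$. This gives the linear statements about the example in the introduction. On the cubic torus with $|\pb|=1$, we have $\G_0\asymp t^{3/2}$ if $\eb$ is parallel to an axis, and $\G_0\asymp t^2$ otherwise.

These results are consistent with \cite[Section 4]{DW}, where stability is established class by class. The bounds for the separate classes are not uniform, and \eqref{eq:dio} says exactly how many derivatives compensate for this.

\section{Nonlinearly Unstable Shear Flows}\label{sec:nonlinear}

We return to a general profile $U$. Let $\X\subset L^2$ be the space of fields with Fourier modes on $\R\pb$. It contains $V$, its translates, and all shear flows with the same planes of shear. We measure instability by the $L^2$ distance to $\X$, so that it cannot be attributed to a drift among these flows.

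\subsection{Arbitrary Profiles}

\begin{theorem}[Instability of All Unidirectional Shear Flows]\label{thm:nonlinear}
Let $V$ be any smooth nonconstant flow \eqref{eq:V}. Every $C^\infty$ neighbourhood of $V$ contains
\begin{enumerate}
\item the initial value of a global smooth Euler solution $u$ with $\lim_{t\to\infty}\dist(u(t),\X)\ge\|V\|$;
\item a flow \eqref{eq:V} with the same $U$ and $\pb$ whose linearisation has a smooth solution growing like $t$ in $L^2$;
\item a steady flow in $\X$ with an unstable eigenvalue.
\end{enumerate}
\end{theorem}

\begin{proof}
The directions of a plane lattice are dense, so we can choose $\ab\in\Lat'$ with $\nb$ as close to $\eb$ as we wish. Put $\theta=\ab\cdot\xb$ and $\bb=\pb-(\beta/k)\lb$, so that $\bb\cdot\ab=0$ and $\bb\cdot\pb=1$. For small $\varepsilon>0$ let
\begin{equation}\label{eq:exact}
u=\varepsilon\,\bb\cos\theta+\nb\,U(x-\varepsilon t\cos\theta).
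\end{equation}
This field is divergence free, and it transports both $\theta$ and $x-\varepsilon t\cos\theta$. It therefore solves the Euler equations with constant pressure, and $\|u\|\ge\|V\|$. Its projection onto $\X$ is its average over $\theta$, namely
\[
\nb\sum_{j\neq0}\hat U_j\,J_0(j\varepsilon t)\,e^{ijx},
\]
where $J_0$ is the Bessel function. This tends to zero in $L^2$, which proves (1). Differentiating \eqref{eq:exact} at $\varepsilon=0$ proves (2) for the flow $\nb U$.

For (3) take $\nb U(x)+\varepsilon\,\lb\sin jx$ with an integer $j>|\ab|$. For perturbations that are constant along $\nb$, the components in the plane of $\pb$ and $\lb$ do not feel the term $\nb U$. Theorem~\ref{thm:count}, applied with $j\pb$ in place of $\pb$ to the class of $\ab$, gives a planar eigenfunction whose eigenvalue $\lambda$ has positive real part. It is completed by $w=-U'v/(\lambda+i\varepsilon k\sin jx)$.
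\end{proof}

Part (2) is parametric instability in the sense of \cite{DW} for the whole family \eqref{eq:V}, as suggested in their conclusion.

\subsection{Isovortical Perturbations}

The perturbation in \eqref{eq:exact} changes the direction of the mean flow, and with it the circulations. In Arnold's approach to stability one restricts to \emph{isovortical} fields $u$. For these there is a volume-preserving diffeomorphism $\psi$, isotopic to the identity, such that the circulation of $u$ around any loop equals that of $V$ around its image. We now show that instability persists under this restriction.

In place of an exact solution we use a rescaling resembling the hydrostatic limit, for which analytic norms are the natural tool; compare \cite{KTVZ}. To make the estimates uniform we absorb the evolving mean flow into the phase.

\begin{theorem}[Isovortical Instability]\label{thm:iso}
Let $U$ be real analytic and nonconstant. There is $c>0$ with the following property. If \eqref{eq:dio} fails for some $s\ge0$, then there are global smooth Euler solutions $u^j$, isovortical to $V$, with
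\[
u^j(0)\to V\ \text{ in $H^s$ and in $C^s$},\qquad \sup_{t\ge0}\dist(u^j(t),\X)\ge c .
\]
This applies to every direction $\eb$ when $s<2$. If \eqref{eq:dio} fails for all $s$, the convergence can be taken in $C^\infty$.
\end{theorem}

\begin{proof}
\emph{The initial data.} There is a sequence of classes with $k\to\infty$ and $k^{s-1}|\sigma|\to0$; if some $\ab$ has $\sigma=0$, use its multiples. By \eqref{eq:mink} such a sequence always exists for $s<2$. If \eqref{eq:dio} fails for all $s$, a diagonal sequence serves for all $s$ at once. Along the sequence $|\gamma|\to1$.

Let $\mathbb P$ be the Leray projection, and set
\[
\varepsilon=\max\{|\sigma|/k,\,e^{-k}\},\qquad h=\cos(\ab\cdot\xb),\qquad u(0)=V+\varepsilon\,\mathbb P(U\nabla h).
\]
The map $\psi(\xb)=\xb+\varepsilon\gamma^{-1}h\,\nb$ preserves volume and $x$. It pulls back the one-form $U\,\eb\cdot d\xb$ to $U(\eb\cdot d\xb+\varepsilon\,dh)$. So $u(0)$ is isovortical to $V$. Since $\mathbb P(U\nabla h)=-\mathbb P(hU'\pb)$, the perturbation has modes $\pm\ab+n\pb$ of size at most $\varepsilon|n\hat U_n|$. Its $H^s$ and $C^s$ norms are $O(\varepsilon k^s)$, which tends to zero.

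The data are constant along $\nb$. Hence the solution is
\[
u(t)=\varepsilon\,\vb(\varepsilon t)+\gamma\,W(\varepsilon t)\,\nb ,
\]
where $\vb$ solves the two-dimensional Euler equations and $W$ is transported by $\vb$. Both are smooth for all time. Their initial values are
\[
\vb(0)=\nu U\lb+\mathbb P(U\nabla h),\qquad W(0)=U,\qquad \nu=\frac{\sigma}{k\varepsilon}\in[-1,1].
\]
From now on $t$ denotes the time variable of $\vb$ and $W$.

\emph{Rescaled equations.} Let $m(t,x)$ be the average of $\vb\cdot\lb$ in the direction $\lb$. Introduce
\[
\theta=\ab\cdot\xb-k\int_0^tm\,dt',\qquad \lambda=-\frac\beta k+\int_0^tm_x\,dt',\qquad D=\frac1k\partial_x-\lambda\partial_\theta .
\]
In the $2\pi$-periodic coordinates $(x,\theta)$, the derivatives along $\pb$ and $\lb$ become $kD$ and $k\partial_\theta$. Denote the average over $\theta$ by a bar. Write $\vb=\Psi_\theta\,\pb+(m-D\Psi)\,\lb$ with $\bar\Psi=0$, and let $kQ$ be the vorticity of $\vb$. The material derivative is $\partial_t+\Psi_\theta\partial_x-\Psi_x\partial_\theta$, and the equations become
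\begin{equation}\label{eq:system}
\begin{aligned}
Q_t&=\Psi_xQ_\theta-\Psi_\theta Q_x, &\qquad m_t&=\partial_x\overline{\Psi_\theta D\Psi},\\
W_t&=\Psi_xW_\theta-\Psi_\theta W_x, & \lambda_t&=m_x,
\end{aligned}
\end{equation}
together with
\begin{equation}\label{eq:elliptic}
-(\partial_\theta^2+D^2)\Psi=Q-\bar Q .
\end{equation}
No positive power of $k$ remains. The initial value of $Y=(Q,W,m,\lambda)$ is
\[
Y^0=\big(\nu U'/k-U'\sin\theta,\ U,\ \nu U,\ -\beta/k\big).
\]

Conversely, a smooth solution of this system gives back $\vb$ and $W$. Indeed,
\[
\bar Q_t=-\partial_x\overline{\Psi_\theta Q}=k^{-1}\partial_x^2\,\overline{\Psi_\theta D\Psi},
\]
so the relation $\bar Q=m_x/k$ persists. The reconstructed velocity then has constant mean and transports its vorticity $kQ$. By uniqueness it is the Euler solution $\vb$.

\emph{Uniform estimates.} Use the Banach algebra norms
\[
\|f\|_r=\sum_{\xi\in\Z^2}(1+|\xi|)e^{r|\xi|}|\hat f(\xi)|,\qquad 0<r\le r_0,
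\]
with $r_0$ chosen so that $\|U'\|_{r_0}<\infty$. For first derivatives and $r'<r$,
\begin{equation}\label{eq:cauchy}
\|\partial f\|_{r'}\le\frac{\|f\|_r}{r-r'},\qquad
\|\partial f\,\partial g\|_{r'}\le\|\partial f\|_{r'}\|g\|_{r'}+\|f\|_{r'}\|\partial g\|_{r'}\le\frac{2\|f\|_r\|g\|_r}{r-r'} .
\end{equation}
The second estimate uses subadditivity of $1+|\xi|$.

Put $\nabla_k=(k^{-1}\partial_x,\partial_\theta)$ and $\Delta_k=\nabla_k\cdot\nabla_k$. Then \eqref{eq:elliptic} is equivalent to
\[
\nabla_k\Psi=-\nabla_k\Delta_k^{-1}(Q-\bar Q)-\nabla_k\Delta_k^{-1}\nabla_k\cdot
\left[\begin{pmatrix}0&-\lambda\\-\lambda&\lambda^2\end{pmatrix}\nabla_k\Psi\right].
\]
On functions with zero $\theta$-average, the entries of both Fourier multipliers are bounded by one. A Neumann series therefore solves the equation when $\|\lambda\|_r\le2R$, where $R>0$ is an absolute constant. On the ball $\|Y-Y^0\|_r<R$, the functions $\Psi$, $\Psi_\theta$ and $D\Psi$ are then bounded and Lipschitz in $Y$ for the norm $\|\cdot\|_r$. This is uniform in $r$, $\nu$ and large $k$.

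Write \eqref{eq:system} as $Y_t=F(Y)$. By \eqref{eq:cauchy}, on this ball
\begin{equation}\label{eq:lip}
\|F(Y)\|_{r'}\le\frac{C}{r-r'},\qquad \|F(Y)-F(\tilde Y)\|_{r'}\le\frac{C\|Y-\tilde Y\|_r}{r-r'} .
\end{equation}
Under these hypotheses the abstract Cauchy--Kovalevskaya theorem of Nirenberg and Nishida \cite{Ni} gives a solution with $\|Y(t)-Y^0\|_r<R$ for $|t|<a(r_0-r)$, where $a>0$ depends only on $C$, $R$ and $r_0$. Using the two bounds \eqref{eq:lip} in turn at smaller radii, we also find that $\|Y_t(t)-Y_t(0)\|\le C't$ on a fixed time interval, uniformly in $k$ and $\nu$.

\emph{Departure from $\X$.} As $k\to\infty$, \eqref{eq:elliptic} gives $\Psi_\theta(0)\to-U'\cos\theta$, and so $W_t(0)\to(U')^2\cos\theta$ in $L^2$. Thus
\[
\|W(t)-\bar W(t)\|\ge t\big(\|(U')^2\cos\theta\|-o(1)\big)-C't^2 .
\]
Fix a small $t_0>0$ for which the right side is at least some $2c>0$ for all large $k$. Shifting $\theta$ by a function of $x$ changes neither $\theta$-averages nor $L^2$ norms. Hence, for large $k$,
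\[
\dist\big(u(t_0/\varepsilon),\X\big)\ge|\gamma|\,\|W(t_0)-\bar W(t_0)\|\ge c. \qedhere
\]
\end{proof}

\section{Conclusion}

The linear growth of a Kolmogorov flow on a flat three-torus has three sources. Lattice points inside the sphere of radius $|\pb|$ give eigenvalues, points on the sphere give growth up to $t^2$, and points close to the plane $\eb^\perp$ give small divisors. Theorems~\ref{thm:count} and~\ref{thm:growth} quantify each of them and show that there is no other source. Nonlinear instability holds for every nonconstant unidirectional shear flow, with no arithmetic condition.

Two questions are not settled here. We do not know whether a spectrally stable flow satisfying \eqref{eq:dio} is unstable under isovortical perturbations that are small in $C^\infty$. Our nonlinear arguments also do not cover shear flows whose direction turns with $\pb\cdot\xb$.

\appendix
\section{The Free Half-Line Problem}\label{app}

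Let $J_n$ be the Bessel functions. Put $b_0=1$ and, for $n\ge1$,
\[
b_n(r)=\int_0^r\frac{nJ_n(y)}{y}\,dy=\frac12\int_0^r\big(J_{n-1}+J_{n+1}\big)\,dy .
\]
From $2J_n'=J_{n-1}-J_{n+1}$ and the values at $r=0$ we get $\dot b_n=\frac12(b_{n-1}-b_{n+1})$. We use the estimates
\begin{equation}\label{eq:bfacts}
|\dot b_n|\le\min(1,nr^{-4/3}),\qquad b_n=1+O(r^{-1/3})\ \text{ for } n\le r/2,\qquad \sum_{n\ge1}b_n^2\lesssim r .
\end{equation}
The first follows from $|J_n(r)|\le\min(1,r^{-1/3})$, see \cite{La}. The recurrence gives the same bound for $J_n'$. For the second, use $\int_0^\infty J_n(y)\,dy/y=1/n$ and Bessel's equation in the form $J_n/y=-(yJ_n')'/(y^2-n^2)$. An integration by parts gives
\[
1-b_n(r)=\frac{nrJ_n'(r)}{r^2-n^2}-\int_r^\infty\frac{2ny^2J_n'(y)}{(y^2-n^2)^2}\,dy=O(nr^{-4/3}).
\]
The third follows because $\frac{d}{dr}\sum_{n\ge1}b_n^2=b_1$ is bounded.

\end{document}
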